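# A reflection proof of the Garoufalidis–Levine comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine proved that the alternating sum of surgeries on an $n$-component boundary link lies in the $3n$-th term of Ohtsuki's filtration. We give a short elementary proof. We treat the alternating sum as a Vassiliev invariant of Seifert surfaces, and use a reflection of the punctured torus to show that a top-degree chord diagram needs four chord ends on every component. The only surgery move used is blowing down an unknot.

## 1. Introduction

### The theorem

Let $\mathcal M$ be the $\mathbb Q$-vector space on the diffeomorphism classes of oriented integral homology 3-spheres. A framed link $L$ in a homology sphere $M$ is *admissible* if its framings are $\pm1$ and its pairwise linking numbers vanish. Write $M_L$ for the result of surgery, and put
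$$[M,L]=\sum_{L'\subseteq L}(-1)^{|L'|}M_{L'} .$$

Ohtsuki's subspace $\mathcal F^O_n$ is spanned by all $[M,L]$ with $L$ admissible and $|L|=n$ [Oh]. Garoufalidis's subspace $\mathcal F^G_n$ is spanned by those for which $L$ is a *boundary link*, meaning that its components bound disjoint Seifert surfaces [Ga].

If $L\cup K$ is admissible and $K$ is a knot, then $L$ is admissible in $M_K$ and
$$[M,L\cup K]=[M,L]-[M_K,L]. \tag{1}$$
In particular, $\mathcal F^O_{n+1}\subseteq\mathcal F^O_n$.

**Theorem** (Garoufalidis–Levine [GL4, Theorem 1]). *For every $n\ge0$, we have $\mathcal F^G_n\subseteq\mathcal F^O_{3n}$.*

Thus every invariant of type $3m$ in Ohtsuki's sense has type $m$ in Garoufalidis's sense.

### Previous work

The original proof [GL4] puts Seifert surfaces, an auxiliary surgery link and its spanning discs into a normal form in six steps. It rests on a key lemma about ribbon intersections [GL4, Lemma 2.1]. It also uses, twice, a formula for splitting a surgery circle into smaller circles [GL2, Theorem 5].

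The strongest known comparison is due to Garoufalidis, Goussarov and Polyak [GGP]. They show that $\mathcal F^G_n=\mathcal F^O_{3n}$, even over $\mathbb Z[1/2]$, by developing the calculus of clovers and comparing both sides with a third filtration. See also Habiro's theory of claspers [Ha].

Lescop [Le] computed the leading term of the Kontsevich–Kuperberg–Thurston invariant on $[M,L]$ for boundary links $L$. Together with the universality of that invariant, her formula also recovers the Theorem.

### What is new

The contribution of this note is the proof. We deduce the Theorem from a vanishing statement about surfaces in $S^3$, Proposition 2, which does not mention surgery. Compared with [GL4]:

- The key lemma, and the step that applies it, are replaced by a reflection of the punctured torus.
- The splitting formula is not needed, because a double point involves just two strands by definition.
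- There are no auxiliary links or discs to normalize. The elementary fact that a top-degree Vassiliev difference depends only on its chord diagram replaces that work.

We use no claspers, no IHX or four-term relation, no universal invariant, and no earlier result about either filtration. Section 4, which is not needed for the Theorem, extracts an explicit statement over $\mathbb Z$ from the same proof. We do not reprove the reverse inclusion of [GGP].

Several ingredients are borrowed. The double induction, the compression of an unused band and the idea of finishing with a count come from [GL4]. Finite type invariants of surfaces with respect to band moves appear in Eisermann [Ei, §5.5]. Lemma 1 is the usual first lemma of Vassiliev theory [BN]. Lemma 3 and the reduction to $S^3$ are standard; compare [GGP, §1]. All of these are proved below.

Apart from general position, we use two classical facts.

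**(F1)** Every homology sphere is obtained from $S^3$ by a finite sequence of $\pm1$-surgeries on knots [Sa, Lecture 12].

**(F2)** Surgery with coefficient $\pm1$ on the boundary of an embedded disc gives back the same manifold. The identification is the identity away from the disc, and it gives a full twist, of sign $\mp1$, to whatever passes through the disc [Ro, Chapter 9].

## 2. A vanishing statement for Seifert surfaces

Fix $n\geq1$. A *model surface* $\Sigma$ has $n$ ordered components. Each component is a disc with $g\ge 0$ pairs of bands $(a_i,b_i)$ attached orientably, with feet in the cyclic order
$$a_1b_1a_1b_1\cdots a_gb_ga_gb_g .$$
The genus $g$ may depend on the component.

Extend the core of each band radially to the centre of its disc, and orient the resulting *loop*. We use the same letter for a band and its loop. The centres and loops form a spine $\Gamma$ of $\Sigma$, and we freely shrink $\Sigma$ to a thin neighbourhood of $\Gamma$. Every $n$-component boundary link in $S^3$ bounds an embedded model surface.

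A *singular surface* is an immersion $e$ of a model surface in $S^3$ with finitely many *singularities*, of two kinds:

- *double points*, where two branches of loops cross with independent tangent vectors;
- *marks*, which are chosen points on the loops.

The singularities are distinct and avoid the centres, and $e|_\Gamma$ is injective apart from the double points. The *diagram* of $e$ consists of $\Sigma$ with its oriented loops, the marks, and the pairs of points that map to double points.

Each singularity has two resolutions. A double point is resolved into a positive or a negative crossing of the oriented loops, with the bands carried along. At a mark, the positive resolution inserts a right-handed full twist in the band, and the negative resolution does nothing. If there are $k$ singularities, each $\varepsilon\in\{\pm1\}^k$ thus gives an embedded surface $e_\varepsilon$, well defined up to isotopy.

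Let $f$ be an isotopy invariant of ordered, **unoriented** $n$-component boundary links in $S^3$, with values in an abelian group. Extend it to singular surfaces by
$$f(e)=\sum_{\varepsilon\in\{\pm1\}^k}\varepsilon_1\cdots\varepsilon_k\,f(\partial e_\varepsilon). \tag{2}$$
If $f$ vanishes on all singular surfaces with $k$ singularities, then it vanishes on those with more.

**Lemma 1.** *Suppose that $f$ vanishes on all singular surfaces with $k+1$ singularities. If $e$ and $e'$ have $k$ singularities and the same diagram, then $f(e)=f(e')$.*

*Proof.* Passing one band through another, or adding a full twist to a band, changes $f(e)$ by plus or minus its value on a surface with $k+1$ singularities. So these moves preserve $f(e)$.

After an ambient isotopy, $e$ and $e'$ agree near the centres, and their spines agree near the double points. The rest of each spine consists of arcs in the complement of some small disjoint balls. This complement is simply connected, so corresponding arcs are homotopic relative to their ends. Hence isotopies and crossing changes make the two spines agree.

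Corresponding bands now have the same core and the same ends. Up to rotation about the core, which does not affect the isotopy classes of the resolutions, they differ by full twists. ∎

**Proposition 2.** *Suppose that $f$ takes values in an abelian group without $2$-torsion, and that*

**(A)** *$f(L)=0$ whenever a component of $L$ bounds a disc disjoint from the other components;*

**(B)** *$f$ vanishes on all singular surfaces with $2n$ singularities.*

*Then $f=0$.*

*Proof.* Suppose not. Among the singular surfaces $e$ with $f(e)\ne0$, consider those with the largest number $k$ of singularities. By (B), $k<2n$. Among these, choose $e$ of least total genus. By Lemma 1, we may replace $e$ by any singular surface with the same diagram.

Define the *weight* of a loop by counting $1$ for each branch of a double point on it, and $2$ for each mark on it. The weights of all the loops add up to $2k$.

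**Claim 1. No component of $\Sigma$ has genus zero.**

Otherwise every term of (2) vanishes by (A).

**Claim 2. No loop has weight zero.**

Suppose that $a$ has weight zero, and let $b$ be the other band of its pair. Without changing the diagram, re-embed the band $a$ as a short untwisted arch over its disc. The loop $a$ then bounds a small compressing disc $\Delta$ under the arch, whose interior misses the surface.

The bands $a$ and $b$, together with part of their disc, form a punctured torus that contains the loop $a$ and is attached to the rest of $\Sigma$ along an arc. In every resolution, compression along $\Delta$ turns this punctured torus into a disc with the same boundary. That disc can be shrunk back to the attaching arc. So $\partial e_\varepsilon$ is isotopic to the boundary of the surface obtained from $e_\varepsilon$ by deleting the bands $a$ and $b$.

If $b$ carries a singularity, this link does not depend on how that singularity is resolved, so the terms of (2) cancel in pairs. If $b$ carries none, deleting $a$ and $b$ gives a singular surface with $k$ singularities, the same value of $f$, and smaller genus. Both cases contradict the choice of $e$.

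**Claim 3. In a component of genus one, no loop has weight one.**

Let the loops of the component be $a$ and $b$, and suppose that $a$ has weight one. Then $a$ carries exactly one singular point $p$. It is a branch of a double point whose other branch lies on a different loop.

View the component as the unit disc, with $a$ attached at $(\pm1,0)$ and $b$ attached at $(0,\pm1)$. Parametrize the band $a$ so that $p$ is its midpoint. The reflection $(x,y)\mapsto(-x,y)$ extends over the bands to a diffeomorphism $\rho$ that reverses the loop $a$, fixes $p$, and fixes the loop $b$ pointwise. Extend $\rho$ by the identity on the other components.

The singular surface $e\circ\rho$ has the same diagram as $e$. By Lemma 1,
$$f(e\circ\rho)=f(e).$$

On the other hand, the resolutions of $e\circ\rho$ and of $e$ are the same unoriented surfaces in $S^3$. Exactly one branch of one double point has been reversed. So the labels "positive" and "negative" are exchanged at that singularity and at no other. By (2),
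$$f(e\circ\rho)=-f(e).$$
Hence $2f(e)=0$, a contradiction.

**The count.** By Claim 1, every component has positive genus. A component of genus one has two loops, each of weight at least $2$ by Claims 2 and 3. A component of higher genus has at least four loops, each of weight at least $1$ by Claim 2. So every component has total weight at least $4$. This gives $2k\ge4n$, contradicting $k<2n$. ∎

## 3. Proof of the Theorem

We first note that a group of surgeries performed together counts for at least one step of Ohtsuki's filtration.

**Lemma 3.** *Let $L\sqcup C_1\sqcup\dots\sqcup C_k$ be an admissible link in $M$, where $|L|=n$ and the $C_j$ are sublinks. Put $C_I=\bigcup_{j\in I}C_j$. Then*
$$\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\,[M_{C_I},L]\in\mathcal F^O_{n+k}.$$

*Proof.* For a sublink $J\subseteq\bigcup_j C_j$, denote $[M_J,L]$ by the monomial $\prod_{c\in J}x_c$, with one variable for each component. The sum in question is $\prod_j\bigl(1-\prod_{c\in C_j}x_c\bigr)$. Expand each factor using
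$$1-x_1\cdots x_r=\sum_{i=1}^r x_1\cdots x_{i-1}(1-x_i).$$
By (1), a factor $1-x_c$ adjoins $c$ to $L$. So each resulting term has the form $[M_J,\,L\cup c_1\cup\dots\cup c_k]$, where $c_j$ is a component of $C_j$ not in $J$. Such a term lies in $\mathcal F^O_{n+k}$. ∎

We must show that $[M,L]\in\mathcal F^O_{3n}$ for every $\pm1$-framed boundary link $L\subset M$ with $n$ components. The case $n=0$ is trivial, so let $n\ge1$.

### Step 1: the case $M=S^3$

Fix framings $\phi_1,\dots,\phi_n\in\{\pm1\}$. For an ordered $n$-component boundary link $L\subset S^3$, give the $i$-th component the framing $\phi_i$ and set
$$f(L)=[S^3,L]\in\mathcal M/\mathcal F^O_{3n}.$$
Surgery does not depend on an orientation of $L$, and the target is a rational vector space. So it suffices to check (A) and (B).

**(A).** Suppose that a component $K$ bounds a disc disjoint from the other components. By (F2), $S^3_{L'\cup K}\cong S^3_{L'}$ for all $L'\subseteq L\setminus K$. So the terms of $[S^3,L]$ cancel in pairs.

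**(B).** Let $e$ have $k$ singularities. Let $S$ be its all-negative resolution, and put $L=\partial S$. By (F2), we can switch the $j$-th singularity to its positive resolution by surgery on a $\pm1$-framed unlink $C_j$ that lies in a small ball around the singularity and misses $S$:

- At a mark, take one circle around the band.
- At a double point, take a circle around the two bands, framed so as to change the crossing of their cores. Add small circles around the individual bands to remove the unwanted full twists.

The balls are disjoint, and every $C_j$ misses the Seifert surfaces of the components of $L$. Hence $L\cup C_1\cup\dots\cup C_k$ is admissible.

The identification $S^3_{C_I}\cong S^3$ carries $S$ to the resolution that is positive exactly at the singularities in $I$. It preserves the framings $\phi_i$, because these are measured against $S$. Therefore
$$f(e)=(-1)^k\sum_I(-1)^{|I|}\,[S^3_{C_I},L] \pmod{\mathcal F^O_{3n}}.$$
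By Lemma 3, the sum lies in $\mathcal F^O_{n+k}$. For $k=2n$ this proves (B).

Proposition 2 now gives $f=0$, as required.

### Step 2: arbitrary $M$

We induct on the number of surgeries in (F1), for all $n$ simultaneously. Write $M=N_K$, where $K$ is a $\pm1$-framed knot and the result is known for all boundary links in $N$.

Let $X$ be the exterior of $K$, so that $M=X\cup V$ with $V$ a solid torus. Let $F\subset X$ be a Seifert surface for $K$. Since the surgery is integral, $\partial F$ is a longitude of $V$. So a regular neighbourhood of $V\cup F$ in $M$ is a thickened surface with boundary, and hence a regular neighbourhood of a graph.

Let $S\subset M$ be a union of disjoint Seifert surfaces for $L$. It too shrinks into a neighbourhood of a graph. Two graphs in a 3-manifold are generically disjoint, so we may isotope $S$, together with its boundary $L$, off $V\cup F$.

Now $S$ and $F$ are disjoint surfaces in $X\subset N$. Thus both $L$ and $L\cup K$ are $\pm1$-framed boundary links in $N$. By (1) and the inductive hypothesis,
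$$[M,L]=[N,L]-[N,L\cup K]\in\mathcal F^O_{3n}+\mathcal F^O_{3n+3}=\mathcal F^O_{3n}.$$
This proves the Theorem. ∎

## 4. A complement: integer coefficients

The only division in the proof is by $2$, in Claim 3. So the proof works unchanged over $\mathbb Z[1/2]$. It also bounds the power of $2$ that is needed. I have not seen the following explicit form in the literature.

**Proposition 4.** *If both filtrations are defined over $\mathbb Z$, then*
$$2^j\,\mathcal F^G_n\subseteq\mathcal F^O_{2n+j}\qquad\text{for }0\le j\le n.$$
*In particular, $\mathcal F^G_n\subseteq\mathcal F^O_{2n}$ and $2^n\mathcal F^G_n\subseteq\mathcal F^O_{3n}$.*

*Proof.* Assume $n\ge1$. Let $f\neq0$ satisfy (A) and (B), with values in any abelian group. Let $d(f)<2n$ be the largest number of singularities of a singular surface on which $f$ is nonzero. Claims 1 and 2 do not use the hypothesis on torsion, and they give every component weight at least $2$. Hence $d(f)\ge n$.

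Next, if $2f\ne0$, then $d(2f)<d(f)$. Otherwise, run the proof of Proposition 2 for $2f$, with $k=d(2f)=d(f)$. In Claim 3, Lemma 1 applies to $f$ itself and gives $2f(e)=0$, contrary to the choice of $e$. So all three claims hold and $k\ge2n$, which is impossible.

Now take $f(L)=[S^3,L]$ modulo $\mathcal F^O_{2n+j}$. As in Step 1, $f$ satisfies (A) and vanishes on surfaces with $n+j\le 2n$ singularities. If $2^jf\ne0$, then
$$n+j>d(f)>d(2f)>\dots>d(2^jf)\ge n,$$
which is impossible. This settles the case $M=S^3$. The induction of Step 2, with $j$ fixed and all $n\ge j$ treated simultaneously, gives the general case. ∎
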